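\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\kk}{{\Bbbk}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\chr}{\operatorname{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Generators of Graded Hopf Algebras]%
{Bounding the Number of Generators of a\\[2mm]
Graded Hopf Algebra by its Global Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a noetherian connected graded braided Hopf algebra of global
dimension $d$ that is generated in degree one needs at most $d$ generators.
This follows from a sharp inequality of Golod--Shafarevich type that holds in
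every global dimension. We obtain the same bound for cocommutative Hopf
superalgebras, over any field and with generators of arbitrary degrees.
A question of Lu, Palmieri, Wu and Zhang is thereby answered for these two
classes of algebras; in general, it remains open.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite[Question~1.6]{LPWZ}, D.-M.~Lu, J.~H.~Palmieri, Q.-S.~Wu and
J.~J.~Zhang asked whether a noetherian connected graded algebra of global
dimension $d$ can always be generated by $d$ elements. The answer is unknown
even for the regular algebras of M.~Artin and W.~Schelter (\cite{AS}), and
A.~Kabbaj lists the question in \cite{K} among four basic open problems on
those algebras. For regular algebras generated in degree one, the bound is
elementary in the Koszul case and is proved in \cite[Proposition~1.4]{LPWZ}
for domains of global dimension four. It is proved in \cite{K} when the
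degrees in the minimal resolution of the trivial module increase monotonically,
under a further hypothesis on either the GK-dimension or the Hilbert series.

In \cite{ZSL}, G.-S.~Zhou, Y.~Shen and D.-M.~Lu showed that, in
characteristic zero, a connected graded Hopf algebra of finite GK-dimension is
an iterated Ore extension, and the bound follows for such algebras. For
enveloping algebras of Lie superalgebras in characteristic zero, it follows
from work of R.~B{\o}gvad (\cite{B}). Both arguments read the answer from a
PBW basis. No such basis is known for a general braiding, and, in positive
characteristic, the exponents in a PBW basis may be bounded, so that a
generator need not contribute to the dimension.

In this article, we answer the question for two classes of Hopf algebras,
over an arbitrary field. Let $H$ be a connected graded braided Hopf algebra of
global dimension $d$, where $1 \leq d < \infty$. We prove that
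\[
\dim H_{j+1} \ \geq\ \frac{\dim H_1}{d}\, \dim H_j
\qquad \text{for all } j \geq 0 .
\]
Consequently, if $H$ is noetherian and generated in degree one, then it needs
at most $d$ generators, and it needs exactly $d$ if and only if its Hilbert
series is $(1-t)^{-d}$. If $H$ is a noetherian cocommutative Hopf
superalgebra, we prove that $d$ generators suffice whatever their degrees.
The precise statements are Theorem~\ref{ineq}, Theorem~\ref{degone} and
Theorem~\ref{weights}. We do not settle the question in full: our proofs
need a coproduct, either on the algebra itself or on an algebra that is free
over it.

For $d = 2$, the displayed inequality gives the growth rate familiar from the
theorem of E.~S.~Golod and I.~R.~Shafarevich (\cite{GS}). For
infinite-dimensional graded Lie algebras of finite global dimension,
exponential growth was proved by Y.~F\'elix, S.~Halperin and J.-C.~Thomas in
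\cite{FHT}. Our proof starts from the fact that a tensor product of syzygies
is a higher syzygy, which is the dimension shifting used in group cohomology.
We apply it to truncations of $H$ to obtain approximate Ulrich modules, and
our use of those is in the spirit of L.~Ma's work on Lech's conjecture
(\cite{Ma}). The commuting pairs in Section~\ref{Sec3} are of the kind that
C.~M.~Drupieski and J.~R.~Kujawa use to describe support varieties
(\cite{DK1,DK2}).

The inequality is established in Section~\ref{Sec1}. The remaining two
sections are distinguished by the degrees of the generators: degree one is
treated in Section~\ref{Sec2}, and arbitrary degrees in Section~\ref{Sec3}.

\bigskip

\section{Tensor Powers of a Graded Braided Hopf Algebra}\label{Sec1}

In this section, we construct a free module from $d$ truncations of a Hopf
algebra of global dimension $d$ (Proposition~\ref{syzygy}). Comparing the
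lowest degrees of that module yields our basic inequality
(Theorem~\ref{ineq}).

We work over a field $\kk$. A {\em graded algebra} is a $\kk$-algebra
$A = \bigoplus_{j \geq 0} A_j$ with $A_0 = \kk$ and $\dim A_j < \infty$ for
all $j$, and modules are graded left modules. We write $h_A(t)$ for the
Hilbert series of $A$, and we set
\[
n(A) = \dim A_{>0}/(A_{>0})^2 , \qquad
\rho(A) = \limsup_{j \to \infty}\, (\dim A_j)^{1/j} .
\]
Thus, $n(A)$ is the minimal number of generators of $A$. We say that $A$ has
{\em subexponential growth} if $\rho(A) \leq 1$.

\begin{rmk}\label{facts}\hfill\\
\indent (i) The global dimension of a graded algebra $A$ is the projective
dimension of the trivial module $\kk$.

(ii) A projective $A$-module $N$ that is bounded below is free, and any
homogeneous basis of a graded complement of $A_{>0}N$ in $N$ is an $A$-basis.
In particular, if $W$ is the lowest nonzero component of $N$, then the
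multiplication map $A \otimes W \to N$ is injective.

(iii) By \cite[Theorem~0.1]{SZ}, a graded algebra that is left or right
noetherian has subexponential growth.
\end{rmk}

\begin{defn}\cite{T}\label{braided} \
A {\em graded braided Hopf algebra} is a graded algebra $H$, with
multiplication $\mu$, that is also a graded coalgebra $(H, \Delta, \epsilon)$
and is equipped with a bijective solution $c : H \otimes H \to H \otimes H$ of
the braid equation, such that:
\begin{enumerate}
\item[(a)] $c(H_i \otimes H_j) = H_j \otimes H_i$ for all $i, j$, and the
unit, $\mu$, $\epsilon$ and $\Delta$ all commute with $c$; and
\item[(b)] $\Delta$ is an algebra homomorphism when $H \otimes H$ is given
the multiplication $(\mu \otimes \mu)(1 \otimes c \otimes 1)$.
\end{enumerate}
\end{defn}
\noindent
An antipode exists automatically, since $H_0 = \kk$. Examples include graded
Hopf algebras and Hopf superalgebras, skew polynomial rings, symmetric
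algebras of Hecke symmetries, and the Nichols algebra of any
finite-dimensional braided vector space.

For the rest of this section, $H$ is a graded braided Hopf algebra and
$h_j = \dim H_j$. Fix $m \geq 1$ and let $B = H^{\otimes m}$ be the braided
tensor power of $H$. It is an algebra graded by $\NN^m$, with components
$B_v = H_{v_1} \otimes \cdots \otimes H_{v_m}$, and the iterated coproduct
$\Delta_m : H \to B$ is an algebra homomorphism that preserves total degree.
We regard every $B$-module as an $H$-module via $\Delta_m$.

Let $J_1, \ldots , J_m$ be intervals in $\NN$, possibly infinite or empty, and
define
\[
B(J_1, \ldots , J_m) = \bigoplus_{v \in J_1 \times \cdots \times J_m} B_v .
\]
This space is a quotient of one $\NN^m$-graded left ideal of $B$ by another,
so it is a $B$-module.

\begin{lemma}\label{free}
If $J_i = \NN$ for some $i$, then $B(J_1, \ldots , J_m)$ is a free $H$-module.
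\end{lemma}
\begin{proof}
Write $X = B(J_1, \ldots , J_m)$, and let $Y \subset X$ be the sum of the
components with $v_i = 0$. For $a \in H$, let $a^{(i)} \in B$ be the tensor
with $a$ in position $i$ and $1$ elsewhere. If $y \in Y$, then $a^{(i)} y$ is
obtained from $a \otimes y$ by using $c$ to move $a$ past the first $i-1$
factors of $y$. Since $c$ is bijective and respects degrees, the map
\[
\phi_0 : H \otimes Y \to X, \qquad a \otimes y \mapsto a^{(i)} y ,
\]
is bijective.

Define the {\em weight} of $B_v$ to be $\sum_{l \neq i} v_l$. By the counit
axiom, $\Delta_m(a) - a^{(i)}$ is a sum of terms of positive weight. Hence,
the $H$-linear map
\[
\phi : H \otimes Y \to X, \qquad a \otimes y \mapsto \Delta_m(a)\, y ,
\]
agrees with $\phi_0$ up to terms of higher weight. Only finitely many weights
occur in each total degree, so $\phi$ is bijective too.
\end{proof}

\begin{prop}\label{syzygy}
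Let $A$ be a graded subalgebra of $H$ such that $H$ is a free left
$A$-module, and suppose that $A$ has global dimension $d$, where
$1 \leq d < \infty$. For every $w \in \NN^d$, the $A$-module
\[
N(w) = H_{\geq w_1} \otimes \cdots \otimes H_{\geq w_d}
\ \subset\ H^{\otimes d}
\]
is free.
\end{prop}
\begin{proof}
Take $m = d$, and write $U_l = [w_l , \infty)$ and $L_l = [0, w_l)$. Set
\[
\begin{array}{ll}
N_l = B(U_1, \ldots , U_l ,\ L_{l+1}, \ldots , L_d) & (0 \leq l \leq d),\\[2mm]
G_l = B(U_1, \ldots , U_l ,\ \NN ,\ L_{l+2}, \ldots , L_d) \qquad
& (0 \leq l < d).
\end{array}
\]
For $0 \leq l < d$, there is an exact sequence of $H$-modules
\[
0 \to N_{l+1} \to G_l \to N_l \to 0 .
\]
By Lemma~\ref{free}, $G_l$ is free over $H$, and hence over $A$. It follows
that $N(w) = N_d$ is a $d$-th syzygy of the $A$-module $N_0$. Therefore,
$N(w)$ is projective, and Remark~\ref{facts}(ii) shows that it is free.
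\end{proof}

\begin{thm}\label{ineq}
Let $H$ be a graded braided Hopf algebra, and let $A$ be a graded subalgebra
such that $H$ is a free left $A$-module; for instance, $A = H$. If $A$ has
global dimension $d$, where $1 \leq d < \infty$, then
\begin{enumerate}
\item[(a)] $d \, \dim H_{j+1} \geq (\dim A_1)(\dim H_j)$ for all $j \geq 0$;
and
\item[(b)] $\dim A_i \leq \binom{i+d-1}{d-1} \rho(H)^i$ for all $i \geq 1$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $j$ with $h_j \neq 0$. The lowest component of the free module
$N(j, \ldots , j)$ lies in degree $dj$ and has dimension $h_j^d$. Applying
Remark~\ref{facts}(ii) in degree $dj + i$, we obtain
\[
(\dim A_i)\, h_j^d \ \leq \sum_{v_1 + \cdots + v_d = i}
h_{j+v_1} \cdots h_{j+v_d} ,
\tag{$*$}
\]
where the sum is over $v \in \NN^d$. Taking $i = 1$ proves (a), since (a) is
trivial if $h_j = 0$.

For (b), we may assume that $\rho(H)$ is finite. Let $r > \rho(H)$. The
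sequence $h_j r^{-j}$ begins with $1$ and tends to zero, so it attains a
positive maximum at some $j$. For that $j$, we have $h_j \neq 0$ and
\[
h_{j+l} \leq r^l h_j \qquad \text{for all } l \geq 0.
\tag{$**$}
\]
The sum in \thetag{$*$} has $\binom{i+d-1}{d-1}$ terms, each at most
$r^i h_j^d$. Dividing by $h_j^d$ and letting $r$ decrease to $\rho(H)$ proves
(b).
\end{proof}

\begin{ex}
Let $A = H$ be the tensor product of $d$ free algebras, each on $r$ primitive
generators of degree one. Its global dimension is $d$, and its Hilbert series
is $(1-rt)^{-d}$, so $\dim H_1 = dr$ and $\rho(H) = r$. Equality holds in
Theorem~\ref{ineq}(b) for every $i$, and $h_{j+1}/h_j$ tends to
$r = (\dim H_1)/d$. Thus, neither part of the theorem can be improved.
\end{ex}

\bigskip

\section{Hopf Algebras with Generators of Degree One}\label{Sec2}

In this section, we bound the number of generators of degree one, for an
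arbitrary braiding, and we determine when the bound is attained
(Theorem~\ref{degone}). We keep the notation of Section~\ref{Sec1}. The
first result is the case $\rho(H) \leq 1$ of Theorem~\ref{ineq}(b).

\begin{cor}\label{subexp}
With the hypotheses of Theorem~\ref{ineq}, suppose that $H$ has
subexponential growth. Then $\dim A_i \leq \binom{i+d-1}{d-1}$ for all $i$.
In particular, $\dim A_1 \leq d$. \qed
\end{cor}

\begin{prop}\label{equality}
Let $H$ be a graded braided Hopf algebra of subexponential growth and of
global dimension $d$, where $1 \leq d < \infty$. If\/ $\dim H_1 = d$, then
$h_H(t) = (1-t)^{-d}$.
\end{prop}
\begin{proof}
By Corollary~\ref{subexp}, it suffices to prove that
$h_i \geq \binom{i+d-1}{d-1}$ for each $i \geq 1$. Fix $i$ and a real number
$r > 1$, and choose $j$ satisfying \thetag{$**$}. The sequence $(h_l)$ is
non-decreasing by Theorem~\ref{ineq}(a). Writing
$\mathbf j = (j, \ldots , j) \in \NN^d$ and $|v| = v_1 + \cdots + v_d$, we
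therefore have
\[
h_j^d \ \leq\ \dim B_{\mathbf j + v} \ \leq\ r^i h_j^d
\qquad \text{for all } v \in \NN^d \text{ with } |v| \leq i .
\]

Let $w = \mathbf j + v$, where $|v| < i$, and let $e_1, \ldots , e_d$ be the
standard basis of $\NN^d$. The space $B_w$ is the lowest component of the free
module $N(w)$, so $H_1 B_w$ has dimension $d \dim B_w \geq d\, h_j^d$. It is a
subspace of $\bigoplus_s B_{w + e_s}$, which has dimension at most
$d\, r^i h_j^d$. Hence, its codimension there is at most $\delta h_j^d$, where
$\delta = d(r^i - 1)$.

For $0 \leq l \leq i$, let $W_l = \bigoplus_{|v| = l} B_{\mathbf j + v}$, and
let $c_l$ be the codimension of $H_l W_0$ in $W_l$. If $l \geq 1$, then summing
the previous estimate over all $v$ with $|v| = l-1$ shows that $H_1 W_{l-1}$
has codimension at most $\binom{l+d-2}{d-1} \delta h_j^d$ in $W_l$. Moreover,
$H_1 H_{l-1} W_0$ has codimension at most $d\, c_{l-1}$ in $H_1 W_{l-1}$.
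It follows that
\[
c_0 = 0 \quad \text{and} \quad
c_l \leq d\, c_{l-1} + \tbinom{l+d-2}{d-1}\, \delta h_j^d .
\]
Thus, $c_i \leq C \delta h_j^d$, where $C$ depends only on $d$ and $i$, and so
\[
h_i\, h_j^d \ \geq\ \dim H_i W_0 \ \geq\
\left( \tbinom{i+d-1}{d-1} - C \delta \right) h_j^d .
\]
Dividing by $h_j^d$ and letting $r$ decrease to $1$ completes the proof.
\end{proof}

These two results answer \cite[Question~1.6]{LPWZ} for braided Hopf algebras
generated in degree one.

\begin{thm}\label{degone}
Let $H$ be a graded braided Hopf algebra that is generated in degree one and
has finite global dimension $d$. If $H$ is noetherian, or merely has
subexponential growth, then $n(H) \leq d$, with equality if and only if
$h_H(t) = (1-t)^{-d}$. If, in addition, $H$ is Artin--Schelter regular and
$n(H) = d$, then $H$ is Koszul.
\end{thm}
\begin{proof}
If $d = 0$, then $H = \kk$. Otherwise, since $n(H) = \dim H_1$, the first
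assertion follows from Remark~\ref{facts}(iii), Corollary~\ref{subexp} and
Proposition~\ref{equality}.

Suppose that $H$ is regular and that $n(H) = d$. By
\cite[Lemma~1.1]{LPWZ}, the minimal free resolution $(P_i)$ of $\kk$ has
$P_d = H(-\ell)$ for some $\ell$, and the map $s \mapsto \ell - s$ takes the
degrees of the generators of $P_i$ to those of $P_{d-i}$. By minimality, $P_i$
is generated in degrees at least $i$, and hence also in degrees at most
$\ell - d + i$. It follows that the polynomial $1/h_H(t) = (1-t)^d$ has degree
$\ell$. Thus, $\ell = d$, and $P_i$ is generated in degree $i$.
\end{proof}

\bigskip

\section{Hopf Superalgebras with Generators of Arbitrary Degrees}\label{Sec3}

If the generators have different degrees, then Corollary~\ref{subexp} does not
by itself give $n(H) \leq d$. In this section, we combine it with a count of
equations to prove that bound for every cocommutative Hopf superalgebra
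(Theorem~\ref{weights}).

A {\em graded Hopf superalgebra} is a graded braided Hopf algebra $H$ that is
also graded by parity, compatibly with the degree, the product and the
coproduct, and whose braiding is the signed flip. It is {\em cocommutative} if
$c \Delta = \Delta$. If $\chr(\kk) = 2$, then we regard every element as even.
Extending the base field changes neither $n(H)$, nor $h_H(t)$, nor the global
dimension, so we assume from now on that $\kk$ is algebraically closed.

Let $P = P^+ \oplus P^-$ be the space of primitive elements of $H$, where
$P^+$ is even and $P^-$ is odd. If $\alpha \in P^+$ and $\beta \in P^-$, then
$\beta^2$ and $\alpha\beta - \beta\alpha$ are primitive, and so is $\alpha^p$
if $\chr(\kk) = p > 0$. Fix an ordered basis of $P$ that is homogeneous for
both degree and parity. We call an ordered monomial in this basis
{\em admissible} if each odd element has exponent at most one and, when
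$\chr(\kk) = p > 0$, each even element has exponent less than $p$.

The next two lemmas are standard (cf.\ \cite{MM}). We include proofs, since
parity and degree are unrelated in our setting.

\begin{lemma}\label{pbw}
The admissible monomials are linearly independent in $H$.
\end{lemma}
\begin{proof}
Consider a linear relation among them, and let $r \geq 1$ be the greatest
length of a monomial that occurs in it. Apply $\Delta_r$ and project onto
$(H_{>0})^{\otimes r}$. Monomials of smaller length are sent to zero. A
monomial $x_1 \cdots x_r$ is sent to the signed sum of all permutations of
$x_1 \otimes \cdots \otimes x_r$. The coefficient of
$x_1 \otimes \cdots \otimes x_r$ in that sum is the product of the factorials
of the exponents, which is nonzero, and this tensor arises from no other
ordered monomial. This is a contradiction.
\end{proof}

\begin{lemma}\label{sub}
Let $K$ be a subalgebra of $H$, graded by degree and parity, such that
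$\Delta(K) \subset H \otimes K$. Then $H$ is a free left $K$-module, and
\[
h_H(t) = h_K(t)\, h_{H/K_{>0}H}(t) .
\]
In particular, the global dimension of $K$ is at most that of $H$.
\end{lemma}
\begin{proof}
Let $\pi : H \to H/K_{>0}H$ be the projection, and let $Y$ be a graded
complement of $K_{>0}H$ in $H$. The multiplication map $K \otimes Y \to H$ is
surjective, by induction on degree. Let $\theta = (1 \otimes \pi)\Delta$.
Since $\Delta(K) \subset H \otimes K$, we have
$\theta(au) = (a \otimes 1)\theta(u)$ for all $a \in K$ and $u \in H$. Hence,
if $y \in Y$ is homogeneous, then $\theta(ay)$ equals $a \otimes \pi(y)$ plus
terms whose second factor has lower degree. It follows that
$K \otimes Y \to H$ is injective. Finally, a free resolution of $\kk$ over $H$
is also one over $K$.
\end{proof}

We measure the growth of $H$ by
\[
\gamma(H) = \liminf_{T \to \infty}\, \frac{\log \dim H_{\leq T}}{\log T} ,
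\]
and we say that $H$ has {\em polynomial growth} if $\dim H_{\leq T}$ is
bounded by a polynomial in $T$. Our aim is to show that
$n(H) \leq \gamma(H)$. We first do so when $H$ is generated by primitive
elements, and we then reduce the remaining case to that one.

\subsection{Case 1: $H$ is generated by primitive elements}\hfill

\begin{lemma}\label{pairs}
Suppose that $H$ has finite global dimension, and let $\alpha \in P^+$ and
$\beta \in P^-$, not necessarily homogeneous.
\begin{enumerate}
\item[(a)] If $\beta^2 = 0$, then $\beta = 0$.
\item[(b)] If\/ $\chr(\kk) = p > 0$, and if $\alpha\beta = \beta\alpha$ and
$\alpha^p + \beta^2 = 0$, then $\alpha = \beta = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{sub}, a subalgebra generated by homogeneous primitive elements
has finite global dimension. If such a subalgebra is commutative and finitely
generated, then, by Serre's theorem, it is a polynomial ring on any minimal
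set of homogeneous generators. In particular, no nonzero homogeneous element
of $P^+$ or $P^-$ is nilpotent. By passing to the component of highest degree,
we see that the same is true without homogeneity. This proves (a), and it
proves (b) if either $\alpha$ or $\beta$ is zero.

Suppose that, in (b), both $\alpha$ and $\beta$ are nonzero, so that $p$ is
odd. Let $\alpha_i$ and $\beta_j$ be their components of highest degree.
Since $\alpha_i^p$ and $\beta_j^2$ are nonzero, we must have $pi = 2j$, and
\[
\alpha_i \beta_j = \beta_j \alpha_i , \qquad \alpha_i^p + \beta_j^2 = 0 .
\]
As $i < j$, the element $\alpha_i$ is not a polynomial in $\beta_j$. As
$\beta_j$ is odd and $\alpha_i$ is even, $\beta_j$ is not a polynomial in
$\alpha_i$. Hence, these two elements minimally generate a commutative
subalgebra, and so they are algebraically independent. This contradicts the
second equation above.
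\end{proof}

\begin{prop}\label{prim}
Suppose that $H$ is generated by primitive elements, and that it has finite
global dimension and polynomial growth. Then $n(H) \leq \gamma(H)$.
\end{prop}
\begin{proof}
Let $P' = P \cap (H_{>0})^2$. Since $P$ generates $H$, we have
$n(H) = \dim P/P'$. We use the following consequence of Krull's height
theorem: if a polynomial map $\kk^a \to \kk^b$ vanishes at the origin and
nowhere else, then $a \leq b$.

Suppose first that $\chr(\kk) = 0$. By Lemma~\ref{pbw},
$\dim P^+ \leq \gamma(H) < \infty$. By Lemma~\ref{pairs}(a), the map
$\beta \mapsto \beta^2$, from any finite-dimensional subspace of $P^-$ to
$P' \cap P^+$, vanishes only at the origin. Thus, $\dim P^- \leq \dim P'$, and
so $n(H) \leq \dim P^+ \leq \gamma(H)$.

Now suppose that $\chr(\kk) = p > 0$. Let $n \leq n(H)$ be an integer, and
choose $x_0 \geq 1$ such that $\dim (P/P')_{\leq x_0} \geq n$. For real $x$,
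write $f(x) = \dim P^+_{\leq x}$ and $g(x) = \dim P^-_{\leq x}$. Since
$x/p + x/2 \leq x$, there is a polynomial map
\[
P^+_{\leq x/p} \times P^-_{\leq x/2} \longrightarrow P'_{\leq x} , \qquad
(\alpha , \beta) \mapsto
(\alpha^p + \beta^2) + (\alpha\beta - \beta\alpha) .
\]
The two bracketed terms have opposite parities, so, by Lemma~\ref{pairs}(b),
this map vanishes only at the origin. For $x \geq x_0$, its target has
dimension at most $f(x) + g(x) - n$. It follows that
\[
n \ \leq\ \big( f(x) - f(x/p) \big) + \big( g(x) - g(x/2) \big)
\qquad \text{for all } x \geq x_0 .
\]
An even basis element of degree $e$ is counted on the right precisely when
$e \leq x < pe$, and an odd one precisely when $e \leq x < 2e$. Integrating
against $dx/x$ from $x_0$ to $X$ therefore gives
$n \log (X/x_0) \leq f(X) \log p + g(X) \log 2$; that is,
\[
(X/x_0)^n \ \leq\ p^{f(X)}\, 2^{g(X)} .
\]

The right-hand side is the number of admissible monomials in the basis
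elements of degree at most $X$. Each such monomial has degree at most $pXs$,
where $s = f(X) + g(X)$. By Lemma~\ref{pbw},
\[
2^s \ \leq\ p^{f(X)}\, 2^{g(X)} \ \leq\ \dim H_{\leq pXs} .
\]
Since $H$ has polynomial growth, this forces $s = O(\log X)$. Hence, there is
a constant $C > 0$ such that $\dim H_{\leq C X \log X} \geq (X/x_0)^n$ for all
large $X$, and so $\gamma(H) \geq n$.
\end{proof}

\begin{ex}
Suppose that $\chr(\kk) = p > 2$, and let
$H = \kk[\alpha , \beta]/\langle \alpha^p + \beta^2 \rangle$, where $\alpha$
is even of degree two, $\beta$ is odd of degree $p$, and both are primitive.
This Hopf superalgebra is a noetherian domain with $n(H) = 2$ and
$\gamma(H) = 1$. Thus, in Proposition~\ref{prim}, finite global dimension
cannot be replaced by the absence of zero divisors.
\end{ex}

\subsection{Case 2: $H$ is cocommutative}\hfill

Suppose that $H$ is cocommutative, and let $K$ be the subalgebra generated by
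$P$. The graded dual $R$ of $H$ is a supercommutative graded Hopf
superalgebra, and $R_{>0}/(R_{>0})^2$ is dual to $P$.

If $\chr(\kk) = p > 0$, then the map $F : R \to R$, given by $F(x) = x^p$, is
zero on odd elements, and it is a semilinear homomorphism of both algebras and
coalgebras. Its transpose is the Verschiebung $V : H \to H$, which is defined
by
\[
\langle x , V(u) \rangle^p = \langle x^p , u \rangle
\qquad \text{for all } x \in R ,\ u \in H .
\]
It follows that $V$ is also a semilinear homomorphism of algebras and
coalgebras. It maps $H_{pj}$ into $H_j$, and it is zero in degrees not
divisible by $p$. Since $\kk$ is perfect, $F(R)$ is a Hopf subalgebra of $R$
and $H' = V(H)$ is a Hopf subalgebra of $H$, and $h_{F(R)}(t) = h_{H'}(t^p)$.

\begin{lemma}\label{versch}
If\/ $\chr(\kk) = 0$, then $H = K$. If\/ $\chr(\kk) = p > 0$, then the kernel
of $V$ is $K_{>0}H$, and $h_H(t) = h_K(t)\, h_{H'}(t^p)$.
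\end{lemma}
\begin{proof}
We compare power series coefficientwise. Let $q(t)$ be the series that counts
the admissible monomials by degree, so that $q \leq h_K$ by Lemma~\ref{pbw}.
The supercommutative algebra $R$ has a set of generators with the same degrees
and parities as our basis of $P$. If $\chr(\kk) = 0$, it follows that
$h_H = h_R \leq q \leq h_K$, and so $H = K$.

Suppose that $\chr(\kk) = p > 0$. In $\bar R = R/F(R)_{>0}R$, the $p$-th power
of each generator is zero, so $h_{\bar R} \leq q \leq h_K$. Primitive elements
vanish on $(R_{>0})^2$, so $V(P) = 0$, and hence $V(K_{>0}H) = 0$. Applying
Lemma~\ref{sub} to $F(R) \subset R$ and to $K \subset H$, we obtain
\[
h_H(t) = h_{\bar R}(t)\, h_{H'}(t^p)
\ \leq\ h_K(t)\, h_{H'}(t^p)
\ \leq\ h_K(t)\, h_{H/K_{>0}H}(t) = h_H(t) .
\]
Equality therefore holds throughout, which proves both assertions.
\end{proof}

\begin{prop}\label{cocomm}
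If $H$ is cocommutative and has finite global dimension and polynomial
growth, then $n(H) \leq \gamma(H)$.
\end{prop}
\begin{proof}
If $\chr(\kk) = 0$, then this follows from Lemma~\ref{versch} and
Proposition~\ref{prim}, so suppose that $\chr(\kk) = p > 0$. Let $n_D(H)$ be
the dimension of the part of $H_{>0}/(H_{>0})^2$ in degrees at most $D$. We
prove, by induction on the integer $D$, that $n_D(H) \leq \gamma(H)$ for every
$H$ as in the statement. This is clear if $D = 0$.

Let $D \geq 1$. By Lemma~\ref{sub}, the Hopf subalgebras $K$ and $H'$ have
finite global dimension, and they inherit cocommutativity and polynomial
growth from $H$. By Lemma~\ref{versch}, $V$ induces a semilinear ring
isomorphism $H/K_{>0}H \to H'$ that divides degrees by $p$. Hence,
\[
n_D(H) \ \leq\ n(K) + n_{\lfloor D/p \rfloor}(H')
\ \leq\ \gamma(K) + \gamma(H') ,
\]
where the second inequality uses Proposition~\ref{prim} and the inductive
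hypothesis. The formula for $h_H(t)$ in Lemma~\ref{versch} gives
\[
\dim H_{\leq T} \ \geq\
\big( \dim K_{\leq T/2} \big) \big( \dim H'_{\leq T/(2p)} \big) ,
\]
so that $\gamma(K) + \gamma(H') \leq \gamma(H)$. This completes the induction.
\end{proof}

We can now answer \cite[Question~1.6]{LPWZ} for our second class of algebras.

\begin{thm}\label{weights}
Let $H$ be a cocommutative graded Hopf superalgebra over any field, with
generators of any positive degrees, and suppose that $H$ has finite global
dimension $d$. If $H$ is noetherian, or merely has subexponential growth, then
$H$ is generated by at most $d$ elements.
\end{thm}
\begin{proof}
We may assume that $d \geq 1$. By Remark~\ref{facts}(iii) and
Corollary~\ref{subexp}, $\dim H_{\leq T} \leq \binom{T+d}{d}$ for all
$T \in \NN$. Thus, $H$ has polynomial growth and $\gamma(H) \leq d$. After
extending the base field, Proposition~\ref{cocomm} gives $n(H) \leq d$.
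\end{proof}

\begin{rmk}
Corollary~\ref{subexp} also applies to some algebras that have no coproduct of
their own. For example, let $H$ be a graded Hopf superalgebra of
subexponential growth, not necessarily cocommutative or of finite global
dimension, and let $A$ be a subalgebra, graded by degree and parity, with
$\Delta(A) \subset H \otimes A$. By Lemma~\ref{sub}, $H$ is free over $A$. So,
if $A$ is generated in degree one, then $n(A)$ is at most the global dimension
of $A$.
\end{rmk}

\begin{ques}
Does Theorem~\ref{weights} hold for every graded braided Hopf algebra? Can the
free modules of Proposition~\ref{syzygy} be constructed without a coproduct,
for instance over a regular algebra that is a finite module over its center?
\end{ques}

\bigskip

\begin{thebibliography}{99}
\itemsep6pt
{\small

\bibitem{AS}
{\sc M.~Artin and W.~Schelter}, Graded Algebras of Global Dimension 3,
{\it Adv.\ Math.} {\bf 66} (1987), 171-216.

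\bibitem{B}
{\sc R.~B{\o}gvad}, Some Elementary Results on the Cohomology of Graded Lie
Algebras, {\it Ast\'erisque} {\bf 113-114} (1984), 156-166.

\bibitem{DK1}
{\sc C.~M.~Drupieski and J.~R.~Kujawa}, Support Varieties and Modules of
Finite Projective Dimension for Modular Lie Superalgebras (with an appendix by
L.~L.~Avramov and S.~B.~Iyengar), arXiv:1912.07117.

\bibitem{DK2}
{\sc C.~M.~Drupieski and J.~R.~Kujawa}, A Survey of Support Theories for Lie
Superalgebras and Finite Supergroup Schemes, arXiv:2208.01496.

\bibitem{FHT}
{\sc Y.~F\'elix, S.~Halperin and J.-C.~Thomas}, Exponential Growth of Lie
Algebras of Finite Global Dimension, {\it Proc.\ Amer.\ Math.\ Soc.}
{\bf 135} (2007), 1575-1578.

\bibitem{GS}
{\sc E.~S.~Golod and I.~R.~Shafarevich}, On the Class Field Tower,
{\it Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.} {\bf 28} (1964), 261-272.

\bibitem{K}
{\sc A.~Kabbaj}, On GK Dimension and Generator Bounds for a Class of Graded
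Algebras, arXiv:2501.11346.

\bibitem{LPWZ}
{\sc D.-M.~Lu, J.~H.~Palmieri, Q.-S.~Wu and J.~J.~Zhang}, Regular Algebras of
Dimension 4 and their $A_\infty$-Ext-Algebras, {\it Duke Math.\ J.} {\bf 137}
(2007), 537-584. Our numbering follows arXiv:math/0411497.

\bibitem{Ma}
{\sc L.~Ma}, Lim Ulrich Sequences and Lech's Conjecture,
{\it Invent.\ Math.} {\bf 231} (2023), 407-429.

\bibitem{MM}
{\sc J.~W.~Milnor and J.~C.~Moore}, On the Structure of Hopf Algebras,
{\it Ann.\ of Math.} {\bf 81} (1965), 211-264.

\bibitem{SZ}
{\sc D.~R.~Stephenson and J.~J.~Zhang}, Growth of Graded Noetherian Rings,
{\it Proc.\ Amer.\ Math.\ Soc.} {\bf 125} (1997), 1593-1605.

\bibitem{T}
{\sc M.~Takeuchi}, Survey of Braided Hopf Algebras, {\it in} ``New Trends in
Hopf Algebra Theory,'' {\it Contemporary Math.} {\bf 267} (2000), 301-323.

\bibitem{ZSL}
{\sc G.-S.~Zhou, Y.~Shen and D.-M.~Lu}, The Structure of Connected (Graded)
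Hopf Algebras, {\it Adv.\ Math.} {\bf 372} (2020), 107292.

}
\end{thebibliography}

\end{document}
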